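\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}

\title{A short proof of global solvability for the networked
integrate-and-fire model of McKean--Vlasov type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Delarue, Inglis, Rubenthaler and Tanr\'e proved that the excitatory mean-field
integrate-and-fire equation, with a Lipschitz drift and a deterministic starting
point, has a unique global solution without blow-up when the coupling $\alpha$
is small. We give a short proof of this theorem. It consists of one fixed-point
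argument on the whole time interval, with all estimates drawn from Girsanov's
theorem and the three-dimensional Brownian bridge. No PDE theory is used.
The threshold for $\alpha$ is explicit, and the bound on the firing rate does
not depend on the time horizon.
\end{abstract}

\section{Introduction}

In an integrate-and-fire model, the potential of a neuron diffuses until it
reaches a threshold. The neuron then spikes and its potential is reset. In a
large excitatory network, every spike also raises the other potentials slightly.
With threshold $1$ and reset value $0$, a typical neuron of the infinite network
obeys
\begin{equation}\label{MV}
X_t=x_0+\int_0^t b(X_s)\,ds+\alpha\E(M_t)+W_t-M_t,
\end{equation}
where $M_t$ is its number of spikes up to time $t$ and $\alpha>0$. The firing
rate $(d/dt)\E(M_t)$ thus feeds back into the drift, and the question is whether
it stays finite.

\subsection{Blow-up and earlier proofs of global solvability}
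Working with the Fokker--Planck equation, \citet{CCP} showed that blow-up occurs
for any $\alpha>0$ if the initial law is concentrated close enough to the
threshold. In the other direction, \citet{DIRT} proved that, for fixed $x_0<1$
and small $\alpha$, equation (\ref{MV}) has a unique global solution with a
continuous firing rate. They first solve the equation in small time, using
gradient estimates for Green functions. They then bound the rate a priori by a
chain of four estimates: a Gaussian bound for the density of $X_t$, a H\"older
bound for $\E(M_t)$, a boundary estimate of Krylov--Safonov type and a barrier
argument. Finally, they iterate the local construction.

There are also PDE proofs for an affine drift and a regular initial density.
\citet{RS} use integral estimates on the firing rate. The recent preprint
\citet{flux} uses a comparison principle and, in a certain range of parameters,
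reaches a sharp condition on the initial density. Both build on the local theory
of \citet{CGGS}, which goes through a Stefan-like problem. For the model without
reset, \citet{HLS} give a probabilistic local theory. When moreover the drift
does not depend on the state, \citet{LS} prove uniqueness for weak feedback by a
short comparison argument, which does not address the regularity of the rate.

\subsection{Present contribution}
We prove the theorem of \citet{DIRT}, for a general Lipschitz drift, without a
local theory or a continuation argument. We replace the feedback by a prescribed
current $a(t)\in[0,A]$ and show that, for a suitable $A$, the resulting firing
rate $r^a$ is at most $64A^2$ \emph{at all times}. The reason is that $r^a(t)$
can be computed by restarting the neuron a short time before $t$, and the bound
so obtained does not depend on where the neuron is at that moment. If
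$\alpha\le1/(64A)$, the map $a\mapsto\alpha r^a$ therefore preserves the currents
bounded by $A$, and Picard iteration converges on any time interval.

Several ingredients are borrowed. Freezing the interaction and decomposing over
successive spikes is the starting point of \citet{DIRT}. The formulation by a
current and a Volterra equation for the rate is used by \citet{CTV} for neurons
that spike at a random intensity. Restarting a fixed time before $t$ is a standard
device; \citet[Lemma~5.1]{Bha} uses it for inhibitory currents. The Bessel bridge
formula for hitting densities is found in \citet{IK} for homogeneous diffusions
with a $\mathcal C^1$ drift, and in \citet{HdV} for Brownian motion and a
$\mathcal C^2$ boundary. In those two papers the stochastic integral in Girsanov's
density is integrated out. Here we keep it, so that the estimates involve no
derivative of $a$.

Section~\ref{sec:main} states the results and Section~\ref{sec:fixed} reduces
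them to three properties of $r^a$. Section~\ref{sec:hit} studies a single spike,
Section~\ref{sec:long} sums over the spikes, and Section~\ref{sec:proof}
concludes.

\section{Main results}\label{sec:main}

\subsection{Set-up}
In (\ref{MV}), $x_0<1$, $W$ is a standard Brownian motion, and
\begin{equation}\label{M}
M_t=\sum_{k\ge1}\mathbf 1_{\{\tau_k\le t\}},\qquad
\tau_0=0,\quad \tau_k=\inf\{t>\tau_{k-1}:X_{t-}\ge1\}.
\end{equation}
The drift satisfies
\[
|b(x)|\le\Lambda(1+|x|),\qquad |b(x)-b(x')|\le K|x-x'|,\qquad x,x'\le1.
\]
We set $b(x)=b(1)$ for $x>1$, which preserves both bounds. The notion of solution
is that of \citet{DIRT}.

\begin{definition}
A solution on $[0,T]$ is a strong solution $(X_t,M_t)_{0\le t\le T}$ of
(\ref{MV}) and (\ref{M}) for which $t\mapsto\E(M_t)$ belongs to
$\mathcal C^1[0,T]$.
\end{definition}

\subsection{Statements}
For $\varepsilon\in(0,1]$, put
\begin{equation}\label{const}
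A_0=\max\bigl(\varepsilon^{-1},\,2\Lambda,\,\sqrt K\bigr)\ge1,\qquad
\delta=\frac1{16A_0^2},\qquad \alpha_0=\frac1{64A_0}.
\end{equation}

\begin{theorem}\label{thm:bound}
Let $\varepsilon\in(0,1]$, $x_0\le1-\varepsilon$, $\alpha\in(0,\alpha_0]$ and
$T>0$. Every solution on $[0,T]$ satisfies
\[
\frac{d}{dt}\E(M_t)\le64A_0^2,\qquad t\in[0,T].
\]
\end{theorem}

\begin{theorem}\label{thm:exist}
Let $x_0<1$, $\varepsilon=\min(1,1-x_0)$ and $\alpha\in(0,\alpha_0]$. For every
$T>0$, equation (\ref{MV}) has exactly one solution on $[0,T]$.
\end{theorem}

These are Theorems~2.3 and~2.4 of \citet{DIRT}, which assert the same for some
$\alpha_0(\varepsilon,K,\Lambda)>0$, with a bound on the rate that may depend
on~$T$.

\subsection{Illustration: The Brownian case}
Take $b\equiv0$ and $x_0=1-\varepsilon$, so that $\alpha_0=\varepsilon/64$. The
order in $\varepsilon$ is optimal, by the argument of \citet[Theorem~1.1]{HLS}.
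Indeed, for a global solution, $\tau_1$ is finite and has a continuous
distribution function $F(t)\le\E(M_t)$. Optional stopping gives
$\varepsilon\ge\alpha\E[F(t\wedge\tau_1)]$, and the right-hand side tends to
$\alpha/2$ as $t\to\infty$.

The factor $1/64$ is chosen for ease of computation and is far from the best.
For $x_0=0.8$, \citet{DIRT} report the larger threshold $0.104$.
Remark~\ref{rem:sharp} shows that our argument gives $0.125$ in that case when
it is run with a sharper Brownian estimate.

\section{Solution as a fixed point}\label{sec:fixed}

Fix $T>0$. Let $\cL(T,A)$ be the set of continuous functions
$a:[0,T]\to[0,A]$, which is complete for the supremum norm. We extend $a$ by the
value $a(T)$ after time $T$, so that each shift $a_s:=a(s+\cdot)$ is again in
$\cL(T,A)$. For $a\in\cL(T,A)$, consider
\begin{equation}\label{lin}
X^a_t=x_0+\int_0^t\bigl[b(X^a_s)+a(s)\bigr]\,ds+W_t-M^a_t,
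\end{equation}
with $M^a$ defined from $X^a$ as in (\ref{M}). From one spike to the next, this
is an SDE with Lipschitz coefficients. It thus has a pathwise unique strong
solution provided the spikes do not accumulate, which follows from (i) below.

\begin{proposition}\label{prop:rate}
Let $x_0<1$, $A>0$ and $a,\tilde a\in\cL(T,A)$.
\begin{enumerate}
\item[(i)] There is a continuous $r^a\ge0$ such that
$\E(M^a_t)=\int_0^tr^a(s)\,ds$ on $[0,T]$.
\item[(ii)] There is a constant $C$, depending only on $T,A,x_0,K,\Lambda$, such
that
\[
|r^a(t)-r^{\tilde a}(t)|^3\le C\int_0^t|a(s)-\tilde a(s)|^3\,ds,
\qquad t\in[0,T].
\]
\item[(iii)] If $x_0\le1-\varepsilon$ and $A=A_0$, then $r^a\le64A_0^2$ on
$[0,T]$.
\end{enumerate}
\end{proposition}

The proof occupies the next two sections. Define $\Gamma(a)=\alpha r^a$. If
$\Gamma(a)=a$, then $(X^a,M^a)$ solves (\ref{MV}). Conversely, for any solution
$(X,M)$, the function $a(t)=\alpha(d/dt)\E(M_t)$ is continuous and nonnegative,
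so it lies in $\cL(T,A)$ for some $A$. Then $(X,M)=(X^a,M^a)$ and $\Gamma(a)=a$.
Solutions therefore correspond to fixed points of $\Gamma$ in
$\bigcup_A\cL(T,A)$.

\section{The density of the first hitting time}\label{sec:hit}

Until the first spike, the distance $1-X^a$ to the threshold solves
\[
dY_s=\gamma(s,Y_s)\,ds-dW_s,\qquad
\gamma(s,z):=c(z)-a(s),\quad c(z):=-b(1-z).
\]
The function $c$ is $K$-Lipschitz, and $|c(z)|\le\Lambda(2+|z|)$. Start $Y$ from
$y>0$ and let $\tau$ be its hitting time of $0$.

\begin{proposition}\label{prop:hit}
For $a\in\cL(T,A)$, the law of $\tau$ has a density $f^a(\cdot,y)$ on $[0,T]$
with the following properties.
\begin{enumerate}
\item[(i)] If $A=A_0$ and $0<t\le\delta\wedge T$, then
$f^a(t,y)\le\min(2/t,\,7/y^2)$.
\item[(ii)] The function $f^a$ is continuous on $[0,T]\times(0,\infty)$.
\item[(iii)] There is a constant $C$, depending only on $T,A,y,K,\Lambda$, such
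that, for $a,\tilde a\in\cL(T,A)$ and $t\in[0,T]$,
\[
f^a(t,y)\le C,\qquad
|f^a(t,y)-f^{\tilde a}(t,y)|\le C\|a-\tilde a\|_{L^3(0,t)}.
\]
\end{enumerate}
\end{proposition}

\subsection{Representation of the density}
Let $\beta$ be a standard Brownian bridge in $\mathbb R^3$, given by $\beta_0=0$
and $d\beta_u=dw_u-\beta_u\,du/(1-u)$ for a three-dimensional Brownian motion
$w$. Fix a unit vector $\mathbf n$. For $t,y>0$, set
\[
V_u=(1-u)y\,\mathbf n+\sqrt t\,\beta_u,\qquad R_u=|V_u|,\qquad u\in[0,1].
\]
We use the following classical fact [\citet{Wil}; see \citet{RY},
Propositions~VI.3.10 and~VII.4.8]. \emph{If $Y$ is a Brownian motion started at
$y$, then $\tau$ has density
\[
h(t,y)=\frac{y}{\sqrt{2\pi t^3}}\,e^{-y^2/(2t)},
\]
and, given $\tau=t$, the process $(Y_{tu})_{0\le u\le1}$ has the law of the
Bessel bridge $R$.}

Since $V$ does not vanish on $[0,1)$, It\^o's formula gives
\begin{equation}\label{R}
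dR_u=\sqrt t\,dB_u+D_u\,du,\qquad D_u:=\frac t{R_u}-\frac{R_u}{1-u},
\end{equation}
where $B=\int_0^\cdot(V_u/R_u)\cdot dw_u$ is a real Brownian motion. Write
$\|\cdot\|_p$ for the norm of $L^p(\P)$ and $G$ for a standard Gaussian vector in
$\mathbb R^3$. For any $m\in\mathbb R^3$,
\[
\E|m+G|^{-2}=\int_0^\infty\E e^{-\lambda|m+G|^2}\,d\lambda
\le\int_0^\infty(1+2\lambda)^{-3/2}\,d\lambda=1 .
\]
As $\beta_u$ has the law of $\sqrt{u(1-u)}\,G$, we deduce
\begin{equation}\label{D}
\|D_u\|_2\le\sqrt{\frac t{u(1-u)}}+y+\sqrt{\frac{3tu}{1-u}}
\le y+\frac{3\sqrt t}{\sqrt{u(1-u)}} .
\end{equation}
The right-hand side belongs to $L^{3/2}(0,1)$. In particular, $R$ is a
semimartingale on the closed interval $[0,1]$, and we may define
\begin{equation}\label{f}
\begin{gathered}
H=\int_0^1\gamma(tu,R_u)\,dR_u-\frac t2\int_0^1\gamma(tu,R_u)^2\,du,\\
f^a(t,y)=h(t,y)\,\E e^H\quad(0<t\le T),\qquad f^a(0,y)=0 .
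\end{gathered}
\end{equation}

This is a density for $\tau$. Indeed, $\gamma$ is Lipschitz in $z$ with linear
growth, so Girsanov's theorem applies [\citet{KS}, Corollary~3.5.16]. Together
with optional stopping, it gives, for Borel $I\subset[0,T]$,
\[
\P(\tau\in I)=\E^{\mathbb W}\biggl[\mathbf 1_{\{\tau\in I\}}
\exp\biggl(\int_0^\tau\gamma(s,Y_s)\,dY_s
-\frac12\int_0^\tau\gamma(s,Y_s)^2\,ds\biggr)\biggr],
\]
where $Y$ is a Brownian motion started at $y$ under $\mathbb W$. Conditioning on
$\tau$ turns the right-hand side into $\int_If^a(t,y)\,dt$. To justify the
conditioning of the stochastic integral, choose deterministic partitions of
$[0,T]$, with mesh tending to $0$, along which its left-point Riemann sums,
stopped at $\tau$, converge $\mathbb W$-a.s. For almost every $t$, they then
converge a.s.\ under the law given $\tau=t$. Under that law, they also converge
in probability to the first integral in (\ref{f}).

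\subsection{Proof of Proposition \ref{prop:hit}}

\emph{First step: Exponential moments.} Since $c$ is $K$-Lipschitz,
\[
c(z)(z'-z)\le\int_z^{z'}c(v)\,dv+\frac K2(z'-z)^2 .
\]
Sum this over the increments of $R$ along finer and finer partitions. As
$R_0=y$, $R_1=0$ and $\langle R\rangle_1=t$, we get
\[
\int_0^1c(R_u)\,dR_u\le-\int_0^yc(v)\,dv+\frac{Kt}2
\le2\Lambda y+\frac{\Lambda y^2}2+\frac{Kt}2 .
\]
Next, $0\le a\le A$ and $-D_u\le y+\sqrt t\,|\beta_u|/(1-u)$, so (\ref{R}) gives
\[
-\int_0^1a(tu)\,dR_u\le N+Ay+A\sqrt t\,\xi,\qquad
\xi:=\int_0^1\frac{|\beta_u|}{1-u}\,du .
\]
Here $N=-\sqrt t\int_0^1a(tu)\,dB_u$ is a centered Gaussian variable with
variance at most $A^2t$. The variable $\xi$ is the integral of
$|\beta_u|/\sqrt{u(1-u)}$, which has the law of $|G|$, against the measure
$\sqrt{u/(1-u)}\,du$ of mass $\pi/2$. By Jensen's inequality, for $\lambda\ge0$,
\[
\E e^{\lambda\xi}\le\E e^{\lambda\pi|G|/2}
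\le e^{\pi^2\lambda^2/4}\,\E e^{|G|^2/4}=2^{3/2}e^{\pi^2\lambda^2/4}.
\]
We drop the last term of $H$, which is nonpositive, and separate $N$ from $\xi$
by the Cauchy--Schwarz inequality. Since $1+\pi^2/2\le6$, we obtain, for $q\ge1$,
\begin{equation}\label{mom}
\E e^{qH}\le2^{3/4}\exp\Bigl(q\Bigl[(A+2\Lambda)y+\frac{\Lambda y^2}2
+\frac{Kt}2\Bigr]+6q^2A^2t\Bigr).
\end{equation}
With $q=1$, this proves the first bound in (iii). It also shows that
$f^a(t,y)\to0$ as $t\to0$, locally uniformly in $y>0$.

Now let $A=A_0$ and $t\le\delta$. By (\ref{const}),
\[
(A+2\Lambda)y\le2Ay\le\frac{y^2}{8t}+8A^2t,\qquad
\frac{\Lambda y^2}2\le\frac{y^2}{8t},\qquad K\le A^2 .
\]
For $q=1$, the exponent in (\ref{mom}) is thus at most
$y^2/(4t)+15A^2t\le y^2/(4t)+1$. As $2^{3/4}e\le2\sqrt{2\pi}$,
\[
f^a(t,y)\le2y\,t^{-3/2}e^{-y^2/(4t)} .
\]
Assertion (i) follows from $ze^{-z^2/4}\le1$ and $z^3e^{-z^2/4}\le7/2$, applied
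to $z=y/\sqrt t$.

\medskip
\emph{Second step: Continuity.} Write $\gamma_u=\gamma(tu,R_u)$. By (\ref{R}),
\[
H=\int_0^1\sqrt t\,\gamma_u\frac{V_u}{R_u}\cdot dw_u
+\int_0^1\Bigl(\gamma_uD_u-\frac t2\gamma_u^2\Bigr)du ,
\]
and $w$ does not depend on $(t,y)$. Let $(t_n,y_n)\to(t,y)$ in
$(0,T]\times(0,\infty)$. Both integrands converge $du\otimes\P$-a.e. Every moment
of $\gamma_u$ is bounded, uniformly in $u$ and in bounded $(t,y)$. Hence the
first integrand is bounded in $L^3(du\otimes\P)$. The second is bounded in
$L^{3/2}(du\otimes\P)$, by (\ref{D}) and
$\|\gamma_uD_u\|_{3/2}\le\|\gamma_u\|_6\|D_u\|_2$. By uniform integrability, they
converge in $L^2$ and $L^1$ respectively, so $H$ converges in probability.
By (\ref{mom}) with $q=2$, $\E e^H$ converges too. This proves (ii), the case
$t=0$ having been treated in the first step.

\medskip
\emph{Third step: Dependence on the current.} Let $\tilde H$ and
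$\tilde\gamma_u$ correspond to $\tilde a$, and put $\eta(u)=(a-\tilde a)(tu)$.
Then
\[
H-\tilde H=-\sqrt t\int_0^1\eta(u)\,dB_u
-\int_0^1\eta(u)\Bigl[D_u-\frac t2(\gamma_u+\tilde\gamma_u)\Bigr]du .
\]
By It\^o's isometry, Minkowski's inequality, (\ref{D}) and H\"older's inequality,
\[
\|H-\tilde H\|_2\le\sqrt t\,\|\eta\|_{L^2(0,1)}
+C\int_0^1\frac{|\eta(u)|\,du}{\sqrt{u(1-u)}}\le C\|\eta\|_{L^3(0,1)} .
\]
Since $|e^H-e^{\tilde H}|\le(e^H+e^{\tilde H})|H-\tilde H|$, the Cauchy--Schwarz
inequality and (\ref{mom}) give
\[
|f^a(t,y)-f^{\tilde a}(t,y)|\le C\,h(t,y)\,t^{-1/3}\|a-\tilde a\|_{L^3(0,t)} .
\]
For fixed $y>0$, the factor $h(t,y)t^{-1/3}$ is bounded in $t$. This completes
the proof of (iii).\qed

\section{Long-time estimates}\label{sec:long}

We now prove Proposition~\ref{prop:rate}.

\subsection{The renewal equation}
After a spike at time $s$, the neuron is at distance $1$ from the threshold. By
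the strong Markov property, its next spike has density
\[
\kappa^a(s,t):=f^{a_s}(t-s,1),\qquad s\le t\le T .
\]
By Proposition~\ref{prop:hit}(ii)--(iii) and the uniform continuity of $a$, this
kernel is continuous in $(s,t)$. The $k$th spike therefore has a continuous
density $g_k$ on $[0,T]$, where
\[
g_1(t)=f^a(t,1-x_0),\qquad g_{k+1}(t)=\int_0^t\kappa^a(s,t)g_k(s)\,ds .
\]
Both $g_1$ and $\kappa^a$ are bounded by a constant $C$ that is uniform over
$\cL(T,A)$, so $g_k(t)\le C^kt^{k-1}/(k-1)!$. The series $r^a:=\sum_kg_k$ thus
converges uniformly, and $r^a\le Ce^{CT}$. This proves (i), and
\begin{equation}\label{renewal}
r^a(t)=f^a(t,1-x_0)+\int_0^t\kappa^a(s,t)r^a(s)\,ds .
\end{equation}
Subtracting the same equation for $\tilde a$ and using
Proposition~\ref{prop:hit}(iii) with $y=1-x_0$ and $y=1$, we find
\[
|r^a(t)-r^{\tilde a}(t)|\le C\|a-\tilde a\|_{L^3(0,t)}
+C\int_0^t|r^a(s)-r^{\tilde a}(s)|\,ds .
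\]
The first term on the right is nondecreasing in $t$, so Gronwall's lemma
gives~(ii).

\subsection{Uniform bound for the rate}\label{sec:unif}
Let $x_0\le1-\varepsilon$ and $A=A_0$, and set $S=\sup_{[0,T]}r^a$, which is
finite by (i). For $t\le\delta\wedge T$, equation (\ref{renewal}) and
Proposition~\ref{prop:hit}(i) give
\[
r^a(t)\le7\varepsilon^{-2}+7\delta S .
\]
For later times, we restart the neuron at a time $t_0\in(0,T)$. A spike after
$t_0$ is either the first one after $t_0$ or the successor of another spike after
$t_0$. The Markov property thus yields, for almost every $t\in(t_0,T]$,
\[
r^a(t)=\E\bigl[f^{a_{t_0}}(t-t_0,1-X^a_{t_0})\bigr]
+\int_{t_0}^t\kappa^a(s,t)r^a(s)\,ds .
\]
For $t-t_0\le\delta$, the variable inside the expectation is at most
$2/(t-t_0)$, whatever the value of $X^a_{t_0}<1$. By dominated convergence, both
sides are continuous on $(t_0,(t_0+\delta)\wedge T]$, so they agree everywhere on
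that interval. Given $t\in(\delta,T]$, we choose $t_0=t-\delta$ and obtain
\[
r^a(t)\le2/\delta+7\delta S .
\]
Since $7\varepsilon^{-2}\le32A_0^2=2/\delta$ and $7\delta\le1/2$, the two cases
together give $S\le32A_0^2+S/2$. This is (iii).\qed

\section{Proof of Theorems \ref{thm:bound} and \ref{thm:exist}}\label{sec:proof}

Let $x_0\le1-\varepsilon$, $\alpha\le\alpha_0$ and $T>0$. Since
$64\alpha A_0^2\le A_0$, parts (i) and (iii) of Proposition~\ref{prop:rate} show
that $\Gamma$ maps $\cL(T,A_0)$ into itself. Iterating part (ii),
\[
\|\Gamma^n(a)-\Gamma^n(\tilde a)\|_\infty^3
\le\frac{(CT)^n}{n!}\|a-\tilde a\|_\infty^3,\qquad a,\tilde a\in\cL(T,A_0).
\]
Some iterate of $\Gamma$ is thus a contraction, and $\Gamma$ has a fixed point
$a\in\cL(T,A_0)$. By Section~\ref{sec:fixed}, $(X^a,M^a)$ is a solution on
$[0,T]$.

Any other solution comes from a fixed point $\tilde a\in\cL(T,A)$, for some
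$A\ge A_0$. Proposition~\ref{prop:rate}(ii), used with this $A$, gives
\[
|a(t)-\tilde a(t)|^3\le C\int_0^t|a(s)-\tilde a(s)|^3\,ds ,
\]
so $\tilde a=a$ by Gronwall's lemma. This proves Theorem~\ref{thm:exist}. The
only solution has firing rate $r^a\le64A_0^2$, which proves
Theorem~\ref{thm:bound}.\qed

\begin{remark}\label{rem:sharp}
When $b\equiv0$, the constant can be improved by means of classical identities
that were not needed above. Here $f=f^a(\cdot,y)$ is the first-passage density of
$W$ through the $\mathcal C^1$ curve $\ell(t)=y-\int_0^ta(s)\,ds$. With
$\varphi_t$ the centered Gaussian density of variance $t$, it satisfies
[see \citet{Fer} and \citet{Pes}]
\begin{align*}
\varphi_t(\ell(t))&=\int_0^t\varphi_{t-s}\bigl(\ell(t)-\ell(s)\bigr)f(s)\,ds,\\
f(t)&=\frac{\ell(t)}t\varphi_t(\ell(t))-\int_0^t\frac{\ell(t)-\ell(s)}{t-s}\,
\varphi_{t-s}\bigl(\ell(t)-\ell(s)\bigr)f(s)\,ds .
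\end{align*}
Hence $f(t)\le t^{-1}(z+A\sqrt t)\varphi_1(z)$, where $z=\ell(t)/\sqrt t$.

For $x_0=0.8$, take $A=5$ and replace $\delta$ by $1/25$. If $t=\delta$, or if
$t\le\delta$ and $y\ge1/5$, then $t^{-1}\le25(z^2+2)$, so that
\[
f(t)\le25(z^2+2)(z+1)\varphi_1(z)\le38 .
\]
If $t\le\delta$ and $y=1$, then $z\ge4$ and the same expression is at most $1$.
Section~\ref{sec:unif} now gives $S\le38+S/25$, whence $S\le40$. Global existence
and uniqueness follow as above for all $\alpha\le5/40=0.125$.
\end{remark}

\end{document}
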